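\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\def\ba{\boldsymbol{a}}
\def\bb{\boldsymbol{b}}
\def\bc{\boldsymbol{c}}
\def\bd{\boldsymbol{d}}
\def\bff{\boldsymbol{f}}
\def\bg{\boldsymbol{g}}
\def\bh{\boldsymbol{h}}
\def\bl{\boldsymbol{l}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}}
\def\bx{\boldsymbol{x}}
\def\bz{\boldsymbol{z}}
\def\bM{\boldsymbol{M}}
\def\bX{\boldsymbol{X}}
\def\bY{\boldsymbol{Y}}
\def\bnu{\boldsymbol{\nu}}
\def\brho{\boldsymbol{\rho}}
\def\btheta{\boldsymbol{\theta}}
\def\bzero{\mathbf{0}}
\def\bone{\mathbf{1}}
\def\calI{\mathcal{I}}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\cp}{cp}

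\title{A short proof of the directional tail asymptotics of the stationary distribution in a two-dimensional QBD process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a stable two-dimensional quasi-birth-and-death process (2d-QBD process), Ozawa determined the decay rate of the stationary probabilities in every positive integer direction. He also showed that the decay is purely geometric whenever the boundary lowers this rate. We give a short proof of both statements from first principles. The lower bound comes from a change of measure. The upper bound and the geometric asymptotics come from a convexity argument and two applications of a one-dimensional renewal lemma. The proof uses no G-matrices, no block state processes and no earlier result on tail asymptotics. It needs fewer irreducibility assumptions than the original and gives an exponentially small relative error.

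\smallskip
{\it Keywords}: quasi-birth-and-death process, Markov additive process, stationary distribution, asymptotic decay rate, renewal equation, change of measure
\end{abstract}

\section{Introduction} \label{sec:intro}

A two-dimensional quasi-birth-and-death process (2d-QBD process) is a skip-free reflecting random walk on the quadrant whose steps are modulated by a finite phase. Its stationary tail was studied along the coordinate axes by Ozawa \cite{Ozawa13}, Miyazawa \cite{Miyazawa15} and Ozawa and Kobayashi \cite{Ozawa18}, and along an arbitrary ray by Ozawa \cite{Ozawa22}. This paper gives a short proof of the main theorem of \cite{Ozawa22}.

Let $S_0$ be a finite set and let $\{\bY_n\}=\{(\bX_n,J_n)\}$ be a Markov chain on $\mathbb{Z}_+^2\times S_0$ with transition matrix $P$. We call $\bX_n=(X_{1,n},X_{2,n})$ the level and $J_n$ the phase. The block of $P$ from level $\bx$ to level $\bx+\bl$ is $A^\alpha_{\bl}$, where $\alpha=\{i;\,x_i>0\}$. It is zero if $\bl\notin\{-1,0,1\}^2$ or if the step would leave the quadrant. Deleting boundaries gives three Markov additive processes $\{\bY^\alpha_n\}$, with transition matrices $P^\alpha$:
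\begin{itemize}
\item $\{\bY^{\{1,2\}}_n\}$ lives on $\mathbb{Z}^2\times S_0$ and always uses the blocks $A^{\{1,2\}}_{\bl}$;
\item $\{\bY^{\{1\}}_n\}$ lives on $\mathbb{Z}\times\mathbb{Z}_+\times S_0$, and uses $A^{\{1\}}_{\bl}$ when $x_2=0$ and $A^{\{1,2\}}_{\bl}$ otherwise;
\item $\{\bY^{\{2\}}_n\}$ lives on $\mathbb{Z}_+\times\mathbb{Z}\times S_0$ and is defined symmetrically.
\end{itemize}

\begin{assumption} \label{as:irreducible}
The matrices $P$, $P^{\{1\}}$, $P^{\{2\}}$ and $P^{\{1,2\}}$ are irreducible.
\end{assumption}

For $\btheta\in\mathbb{R}^2$, put
\[
\hat A^\alpha(\btheta)=\sum_{\bl}e^{\langle\bl,\btheta\rangle}A^\alpha_{\bl},\qquad
\chi(\btheta)=\spr\hat A^{\{1,2\}}(\btheta),\qquad
\Gamma=\{\btheta;\,\chi(\btheta)<1\}.
\]
Let $\bar A^{\{1\}}(t)$ be the matrix on $\mathbb{Z}_+\times S_0$ whose $(x_2,x_2')$-block is $\sum_m e^{tm}P^{\{1\}}_{(0,x_2),(m,x_2')}$, and define $\bar A^{\{2\}}(t)$ symmetrically. Writing $\cp$ for the convergence parameter, put
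\[
\calI_i=\{t\in\mathbb{R};\,\cp(\bar A^{\{i\}}(t))>1\},\qquad \theta_i^*=\sup\calI_i,\qquad i=1,2.
\]
For a vector $\bc\in\mathbb{N}^2$ of positive integers, and with $\bar\Gamma$ the closure of $\Gamma$, define
\begin{equation}
\theta_{\bc}^{max}=\max\{\langle\bc,\btheta\rangle;\,\btheta\in\bar\Gamma\},\qquad
\theta_{\bc,i}^\dagger=\max\{\langle\bc,\btheta\rangle;\,\btheta\in\bar\Gamma,\ \theta_i\le\theta_i^*\}.
\label{eq:dagger}
\end{equation}
Under the stability condition of Section \ref{sec:preliminary}, $\{\bY_n\}$ has a stationary distribution $\bnu=(\bnu_{\bx})$, where $\bnu_{\bx}=(\nu_{(\bx,j)},\,j\in S_0)$. Our aim is to prove Theorem 3.2 of \cite{Ozawa22}, which states that
\[
\lim_{k\to\infty}\frac1k\log\nu_{(k\bc,j)}=-\xi_{\bc},\qquad\text{where }\ \xi_{\bc}=\min\{\theta_{\bc,1}^\dagger,\theta_{\bc,2}^\dagger\},
\]
and that $e^{\xi_{\bc}k}\bnu_{k\bc}$ converges to a positive vector if $\xi_{\bc}<\theta_{\bc}^{max}$.

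\begin{remark}
Formula \eqref{eq:dagger} restates the definition of $\theta_{\bc,i}^\dagger$ that accompanies the theorem in Subsection 3.3 of \cite{Ozawa22}. The introduction of that paper writes it as a supremum over $\Gamma^{\{i\}}\cap\Gamma$. There $\Gamma^{\{i\}}$ is to be read as the half-plane $\{\theta_i<\theta_i^*\}$, as in Subsection 4.1 of \cite{Ozawa22}.
\end{remark}

The proof in \cite{Ozawa22} builds on three earlier results: the decay rates along the axes \cite{Ozawa13}, the pole of the boundary generating function \cite{Ozawa18}, and the decay rate of the occupation measure in the quadrant \cite{Ozawa21}. It reduces the problem to $\bc=(1,1)$ through block state processes and then analyzes the Jordan decomposition of a complex G-matrix function. The sequel \cite{Ozawa23} takes the theorem as an input, and \cite{Ozawa25} also works with G-matrix functions. For walks without a phase, see Borovkov and Mogul'ski\u\i\ \cite{Borovkov01}, Miyazawa \cite{Miyazawa09} and Ignatiouk-Robert \cite{Ignatiouk23}.

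We use none of these results, but we borrow several ideas. The compensation equation for the whole plane is from \cite{Ozawa22}, where it is traced to Keilson \cite{Keilson79}. Markov renewal arguments along an axis appear in McDonald \cite{McDonald99} and Miyazawa and Zhao \cite{Miyazawa04}. Transferring exponential moments between the two axes is the method of \cite{Miyazawa09} and of Kobayashi and Miyazawa \cite{Kobayashi14}. Our lower bound follows the usual broken path of large deviations theory \cite{Borovkov01,Foley05}.

The rest of the paper proceeds as follows. Section \ref{sec:preliminary} states the stability condition and derives two compensation equations and a renewal lemma. Section \ref{sec:asymptotics} proves the theorem, and Section \ref{sec:conclusion} explains where the savings come from. One elementary drift computation is left to Appendix \ref{sec:drift}.

\medskip
\textit{Notation.}
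We write $\spr A$ for the spectral radius, $|A|$ for the entry-wise modulus, and $\cp(A)=\sup\{\kappa\ge0;\,\sum_n\kappa^nA^n<\infty\text{ entry-wise}\}$. The column vector of ones is $\bone$, and $\|\cdot\|$ is the maximum norm. For sequences of row vectors or matrices indexed by $\mathbb{Z}$, we write $\hat K(z)=\sum_ne^{zn}K_n$ and $(\bw*K)_n=\sum_m\bw_mK_{n-m}$. The $m$-th convolution power is $K^{*m}$, and $K^{*0}$ is the unit for convolution. The same notation is used on $\mathbb{Z}^2$. A nonnegative kernel $K=(K_n)$ is called irreducible if the matrix $(K_{n'-n})$ on $\mathbb{Z}\times S_0$ is irreducible. Constants $C$ may change from line to line. Every statement about the first coordinate has a symmetric counterpart, which we use freely.

\section{Preliminaries} \label{sec:preliminary}

We use two classical facts about a finite irreducible nonnegative matrix. Its spectral radius is an algebraically simple eigenvalue with positive left and right eigenvectors (Perron--Frobenius; see \cite{Seneta06}). If each entry is zero or a log-convex function of a parameter, the spectral radius is log-convex, and hence convex (Kingman \cite{Kingman61}). In particular, $\chi$ is smooth and convex.

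\subsection{Stability condition}

Let $\ba=(a_1,a_2)=\lim_n\bX^{\{1,2\}}_n/n$ and $a^{\{i\}}=\lim_nX^{\{i\}}_{i,n}/n$ be the almost sure mean drifts. The following is Assumption 2.1 of \cite{Ozawa22}.

\begin{assumption} \label{as:stable}
At least one of $a_1$ and $a_2$ is negative, and $a^{\{i\}}<0$ whenever $a_{3-i}<0$.
\end{assumption}

This condition makes $\{\bY_n\}$ positive recurrent \cite[Corollary 3.1]{Ozawa19}, which we need only so that $\bnu$ exists. Both assumptions are in force from now on.

Suppose $\chi(\btheta)=1$, and let $\bu$ and $\bv$ be left and right Perron vectors of $\hat A^{\{1,2\}}(\btheta)$ with $\bu\bv=1$. The \textit{$\btheta$-twisted process} moves from $(\bx,j)$ to $(\bx+\bl,j')$ with probability
\begin{equation}
e^{\langle\bl,\btheta\rangle}[A^{\{1,2\}}_{\bl}]_{j,j'}\,v_{j'}/v_j.
\label{eq:twist}
\end{equation}
Its phase has stationary distribution $(u_jv_j)$, so its mean drift is $\bu\,\nabla\hat A^{\{1,2\}}(\btheta)\,\bv=\nabla\chi(\btheta)$.

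In particular, $\chi(\bzero)=1$ and $\nabla\chi(\bzero)=\ba$. Since some $a_i$ is negative, the open convex set $\Gamma$ contains points of the positive $\theta_i$-axis arbitrarily close to $\bzero$. It therefore also contains points with two positive coordinates arbitrarily close to $\bzero$, and $\bar\Gamma=\{\chi\le1\}$. This set is compact. Indeed, if $\chi(\btheta)\le1$, the diagonal entries of every power of $\hat A^{\{1,2\}}(\btheta)$ are at most one, so fixed paths from $(0,0,j)$ to $(\pm1,0,j)$ and $(0,\pm1,j)$ give upper bounds on $e^{\pm\theta_1}$ and $e^{\pm\theta_2}$.

\subsection{The return kernel of an axis}

In this subsection we consider $\{\bY^{\{1\}}_n\}$ and omit its superscript. Let $T$ be the first time $n\ge1$ at which $X_{2,n}=0$, and define an irreducible kernel $U=(U_m)$ by
\[
[U_m]_{j,j'}=\mathbb{P}_{(0,0,j)}\bigl(T<\infty,\ \bY_T=(m,0,j')\bigr).
\]
Up to time $T$, every step after the first uses the interior blocks. Hence, for $\btheta\in\Gamma$ and $1\le\kappa<1/\chi(\btheta)$,
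\begin{equation}
\mathbb{E}_{(\bx,j)}\bigl(\kappa^Te^{\theta_1X_{1,T}};\,T<\infty\bigr)
\le e^{\langle\bx,\btheta\rangle}\sum_{n\ge1}\kappa^n\bigl[\hat A^\alpha(\btheta)\hat A^{\{1,2\}}(\btheta)^{n-1}\bone\bigr]_j
\le Ce^{\langle\bx,\btheta\rangle},
\label{eq:hitting}
\end{equation}
where $\alpha$ is the index used in the first step. So $\hat U(t)$ is finite on the open interval $\Pi_1=\{\theta_1;\,\btheta\in\Gamma\}$, which contains all small $t>0$. The function $\lambda(t)=\spr\hat U(t)$ is continuous there.

\begin{proposition} \label{pr:drift}
$\lambda(t)<1$ for all sufficiently small $t>0$.
\end{proposition}

This expresses Assumption \ref{as:stable} in terms of $U$; see Appendix \ref{sec:drift} for the proof. The link between $\lambda$ and $\theta_1^*$ in the next lemma is known \cite{Ozawa13,Miyazawa15}, and we include the short argument.

\begin{lemma} \label{le:star}
We have $0<\theta_1^*<\infty$, and $\lambda(t)<1$ for $t\in\Pi_1\cap(0,\theta_1^*)$. If $\theta_1^*\in\Pi_1$, then $\lambda(\theta_1^*)=1$.
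\end{lemma}

\begin{proof}
Fix $j\in S_0$ and put
\begin{equation}
p_n(m)=\mathbb{P}_{(0,0,j)}\bigl(\bY_n=(m,0,j)\bigr),\qquad \mu_n(t)=\sum_{|m|\le n}p_n(m)e^{tm}.
\label{eq:mu}
\end{equation}
Then $\mu_n(t)$ is a diagonal entry of $\bar A^{\{1\}}(t)^n$. By irreducibility, $t\in\calI_1$ if and only if $\mu_n(t)$ decays exponentially in $n$. So $\calI_1$ is an interval, because $\mu_n$ is convex. It is bounded above, because $\mu_{nk}(t)\ge(p_n(1)e^t)^k$ and $p_n(1)>0$ for some $n$.

Let $t\in\Pi_1$, and let $\hat U_\kappa(t)$ be $\hat U(t)$ with each path given the extra weight $\kappa^T$. Cutting paths at their visits to the line $x_2=0$ gives $\sum_n\kappa^n\mu_n(t)=\sum_m[\hat U_\kappa(t)^m]_{j,j}$, which is finite exactly when $\spr\hat U_\kappa(t)<1$. By \eqref{eq:hitting}, $\hat U_\kappa(t)\downarrow\hat U(t)$ as $\kappa\downarrow1$. Hence $t\in\calI_1$ if and only if $\lambda(t)<1$. Proposition \ref{pr:drift} now shows that $\theta_1^*>0$ and $(0,\theta_1^*)\subset\calI_1$. The last assertion follows from the continuity of $\lambda$.
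\end{proof}

Consequently, the open convex set
\[
W=\{\btheta\in\Gamma;\ \theta_1<\theta_1^*,\ \theta_2<\theta_2^*\}
\]
contains a point of a positive coordinate axis. In particular, $\xi_{\bc}>0$.

\subsection{Compensation equations}

Extend $\bnu$ by zero outside the quadrant, and write $\bb^1_n=\bnu_{(n,0)}$ and $\bb^2_n=\bnu_{(0,n)}$ for $n\in\mathbb{Z}$. Let $Q$ be $P^{\{1,2\}}$ or $P^{\{1\}}$. It is transient, because $\Gamma$ and $\calI_1$ are nonempty. Each column of $\Phi=\sum_{n\ge0}Q^n$ is bounded by its diagonal entry, so all terms of the identity $\bnu\Phi=\bnu+\bnu Q\Phi$ are finite. Since $\bnu=\bnu P$, we obtain the absolutely convergent representation
\begin{equation}
\bnu=(\bnu P-\bnu Q)\,\Phi.
\label{eq:comp}
\end{equation}

First take $Q=P^{\{1,2\}}$, whose rows agree with those of $P$ off the axes. Put $D^\alpha=(A^\alpha-A^{\{1,2\}})*\sum_{m\ge0}(A^{\{1,2\}})^{*m}$. Then \eqref{eq:comp} reads
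\begin{equation}
\bnu_{\bx}=\sum_n\bb^1_nD^{\{1\}}_{\bx-(n,0)}+\sum_n\bb^2_nD^{\{2\}}_{\bx-(0,n)}
+\bnu_{\bzero}\bigl(D^\emptyset_{\bx}-D^{\{1\}}_{\bx}-D^{\{2\}}_{\bx}\bigr).
\label{eq:plane}
\end{equation}
Since $\sum_m\hat A^{\{1,2\}}(\btheta)^m$ converges on $\Gamma$,
\begin{equation}
\sum_{\bx}e^{\langle\bx,\btheta\rangle}|D^\alpha_{\bx}|<\infty\quad\text{for }\btheta\in\Gamma.
\label{eq:D}
\end{equation}

Next take $Q=P^{\{1\}}$, whose rows agree with those of $P$ when $x_1\ge1$. The signed measure $\brho=\bnu P-\bnu Q$ then satisfies $\sum_{\bx}e^{\langle\bx,\btheta\rangle}|\brho_{\bx}|\bone\le C\,\hat\bb^2(\theta_2)\bone$. Let $\bw=(\bw_n)$ be the signed measure on $\mathbb{Z}\times S_0$ obtained by starting $\{\bY^{\{1\}}_n\}$ from $\brho$ and recording its first visit, if any, to the line $x_2=0$, time zero included. Later visits are governed by $U$, so on this line \eqref{eq:comp} reads
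\begin{equation}
\bb^1=\sum_{m\ge0}\bw*U^{*m}.
\label{eq:axis}
\end{equation}
By \eqref{eq:hitting} with $\kappa=1$,
\begin{equation}
\sum_ne^{\theta_1n}|\bw_n|<\infty\quad\text{if }\btheta\in\Gamma\text{ and }\hat\bb^2(\theta_2)<\infty.
\label{eq:w}
\end{equation}

\subsection{A renewal lemma}

The following is a standard form of the lattice Markov renewal theorem with exponential error.

\begin{lemma} \label{le:renewal}
Let $K$ be an irreducible nonnegative kernel and $\bw$ a sequence of real row vectors. Let $s<t$. Suppose that $\hat K$ and $\hat\bw$ converge absolutely on a neighborhood of $[s,t]$ and that $\spr\hat K(s)<1=\spr\hat K(t)$. Then there are a vector $\bg$ and $\varepsilon>0$ such that $\bff=\sum_{m\ge0}\bw*K^{*m}$ satisfies
\[
\bff_n=\bg e^{-tn}+O(e^{-(t+\varepsilon)n})\quad\text{as }n\to\infty.
\]
\end{lemma}

\begin{proof}
Summing the geometric series on $\operatorname{Re}z=s$ and inverting gives
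\begin{equation}
\bff_n=\frac1{2\pi\mathrm{i}}\int_{s-\pi\mathrm{i}}^{s+\pi\mathrm{i}}e^{-nz}\,\hat\bw(z)\,(I-\hat K(z))^{-1}\,dz.
\label{eq:inversion}
\end{equation}
By convexity, $\spr\hat K$ is less than one on $[s,t)$ and has a positive derivative at $t$. Since $|\hat K(z)|\le\hat K(\operatorname{Re}z)$, the function $\det(I-\hat K(z))$ has no zero with $s\le\operatorname{Re}z<t$. Its zero at $z=t$ is simple, because the Perron root is simple and has a nonzero derivative.

On the line $\operatorname{Re}z=t$ we use Wielandt's argument. Suppose $\hat K(t+\mathrm{i}y)\bh=\bh\ne\bzero$. Then $|\bh|\le\hat K(t)|\bh|$. Multiplying by the left Perron vector shows that equality holds, so $|\bh|$ is positive. Equality in the triangle inequality means that $e^{\mathrm{i}yn}h_{j'}/|h_{j'}|=h_j/|h_j|$ whenever $[K_n]_{j,j'}>0$. By irreducibility, $(n,j)\mapsto e^{\mathrm{i}yn}h_j/|h_j|$ is constant on $\mathbb{Z}\times S_0$, and so $y\in2\pi\mathbb{Z}$.

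Thus, for small $\varepsilon>0$, the integrand in \eqref{eq:inversion} is analytic on the rectangle $s\le\operatorname{Re}z\le t+\varepsilon$, $|\operatorname{Im}z|\le\pi$, apart from at most a simple pole at $t$. Move the path of integration to the right side of the rectangle. The horizontal sides cancel by periodicity, the pole contributes $\bg e^{-tn}$, and the new integral is $O(e^{-(t+\varepsilon)n})$.
\end{proof}

\section{Asymptotics in an arbitrary direction} \label{sec:asymptotics}

\subsection{Methodology and preparation}

We prove two things separately. The first is a logarithmic lower bound on $\bnu_{k\bc}$. The second is an expansion $\bnu_{k\bc}=\bg e^{-rk}+O(e^{-(r+\varepsilon)k})$ in which $\bg$ is allowed to vanish. For $r=\xi_{\bc}$, the lower bound forces $\bg$ to be positive, so no residue has to be evaluated.

The lower bound rests on the inequality $\nu_{y'}\ge\nu_y[P^n]_{y,y'}$, which holds for all states $y,y'$ by stationarity. Its first consequence is a Harnack inequality.

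\begin{proposition} \label{pr:harnack}
There is a constant $C$ such that $\nu_{(\bx,j)}\le e^{C(1+\|\bx-\bx'\|)}\nu_{(\bx',j')}$ for all states $(\bx,j)$ and $(\bx',j')$.
\end{proposition}

\begin{proof}
It suffices to join every ordered pair of states with $\|\bx-\bx'\|\le1$ by a path whose probability is bounded below. Up to translation there are finitely many such pairs. Choose a path of $\{\bY^{\{1,2\}}_n\}$ for each. The translated paths avoid the axes when $x_1$ and $x_2$ exceed some $N$. The pairs with $x_2\le N$ are finitely many up to horizontal translation, and paths of $\{\bY^{\{1\}}_n\}$ serve for them once $x_1$ is large. The case $x_1\le N$ is symmetric. Finitely many pairs remain, and $P$ is irreducible.
\end{proof}

\subsection{The lower bound}

\begin{proposition} \label{pr:lower_axis}
For every $j\in S_0$, $\liminf_{n\to\infty}n^{-1}\log\nu_{(n,0,j)}\ge-\theta_1^*$.
\end{proposition}

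\begin{proof}
Denote the lower limit by $-t$. Then $0\le t<\infty$ by Proposition \ref{pr:harnack}. An $n$-step path of $\{\bY^{\{1\}}_n\}$ that starts with $x_1\ge n$ has the same probability under $P$. In the notation \eqref{eq:mu}, this gives
\[
\nu_{(n+km,0,j)}\ge\nu_{(n,0,j)}\,p_n(m)^k,\qquad k,m\ge1.
\]
Let $k\to\infty$, using Proposition \ref{pr:harnack} for the intermediate levels. We get $p_n(m)e^{tm}\le1$. This also holds trivially for $m\le0$, so $\mu_n(t)\le2n+1$.

For $s\in\calI_1$, $\mu_n(s)$ decays exponentially. By H\"older's inequality, so does $\mu_n(t')$ for every $t'$ strictly between $s$ and $t$. All such $t'$ lie in $\calI_1$, and hence $t\le\theta_1^*$.
\end{proof}

\begin{proposition} \label{pr:lower}
For every state $(\bx,j)$, $\liminf_{k\to\infty}k^{-1}\log\nu_{(\bx+k\bc,j)}\ge-\xi_{\bc}$.
\end{proposition}

\begin{proof}
By symmetry, assume $\xi_{\bc}=\theta_{\bc,1}^\dagger$. Let $\btheta$ maximize $\langle\bc,\btheta\rangle$ subject to $\chi(\btheta)\le1$ and $\theta_1\le\theta_1^*$, and put $\bd=\nabla\chi(\btheta)$. The constraints are convex and hold strictly on $W$, so there are Lagrange multipliers $\sigma,\beta\ge0$ with
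\[
\bc=\sigma\bd+(\beta,0).
\]
Here $\theta_1=\theta_1^*$ if $\beta>0$. Since $c_2>0$, we have $\sigma>0$ and hence $\chi(\btheta)=1$. We reach $k\bc$ by following the axis to $(\beta k,0)$ and then moving with drift $\bd$ for time $\sigma k$.

Fix $\varepsilon>0$. In what follows, $k$ is large and $C$ depends on neither $k$ nor $\varepsilon$. Put $\bz=(\lfloor(\beta+\varepsilon)k\rfloor,\lfloor\varepsilon k\rfloor)$. By Propositions \ref{pr:harnack} and \ref{pr:lower_axis},
\[
\nu_{(\bz,j)}\ge e^{-k(\beta\theta_1+C\varepsilon)}.
\]
Start $\{\bY^{\{1,2\}}_n\}$ at $(\bz,j)$, and let $E$ be the event that $\|\bX^{\{1,2\}}_n-\bz-n\bd\|\le\varepsilon k/2$ for all $n\le\sigma k$. For the $\btheta$-twisted process, the probability of $E$ tends to one by the strong law of large numbers. Undoing the twist \eqref{eq:twist} gives
\[
\mathbb{P}(E)\ge e^{-k(\sigma\langle\bd,\btheta\rangle+C\varepsilon)}.
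\]
The points $\bz+n\bd$ lie within distance one of the segment from $k(\beta+\varepsilon,\varepsilon)$ to $k(c_1+\varepsilon,c_2+\varepsilon)$. So a path in $E$ avoids the axes, has the same probability under $P$, and is within $2\varepsilon k$ of $k\bc$ at time $\lfloor\sigma k\rfloor$. The $O(k^2)$ states within this distance of $k\bc$ therefore have total stationary mass at least $\nu_{(\bz,j)}\mathbb{P}(E)\ge e^{-k(\xi_{\bc}+C\varepsilon)}$. By Proposition \ref{pr:harnack}, each has mass at most $e^{C\varepsilon k}\nu_{(\bx+k\bc,j)}$. Let $k\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{The stationary probabilities on an axis}

Put $V=\{\btheta\in\Gamma;\,\theta_2<\theta_2^*\}$ and $\theta_1^\dagger=\sup\{\theta_1;\,\btheta\in V\}$. The set $V$ is convex and contains positive points arbitrarily close to $\bzero$. Hence $\theta_1^\dagger>0$, and every number in $(0,\theta_1^\dagger)$ is the first coordinate of a point of $V$.

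\begin{proposition} \label{pr:axis}
The following hold as $n\to\infty$.
\begin{itemize}
\item[(i)] $\bb^1_n=O(e^{-tn})$ for every $t<\min\{\theta_1^*,\theta_1^\dagger\}$.
\item[(ii)] If $\theta_1^*<\theta_1^\dagger$, then $\bb^1_n=\bg e^{-\theta_1^*n}+O(e^{-(\theta_1^*+\varepsilon)n})$ for some vector $\bg$ and some $\varepsilon>0$.
\end{itemize}
\end{proposition}

\begin{proof}
We claim that, for $\btheta\in W$,
\begin{equation}
\hat\bb^2(\theta_2)<\infty\iff\hat\bb^1(\theta_1)<\infty.
\label{eq:transfer}
\end{equation}
The implication from left to right is trivial if $\theta_1\le0$. If $\theta_1>0$, it follows from \eqref{eq:axis} and \eqref{eq:w}, because $\lambda(\theta_1)<1$ by Lemma \ref{le:star}. The converse is symmetric.

One side of \eqref{eq:transfer} does not involve $\theta_1$, and the other does not involve $\theta_2$. Their common truth value is therefore constant on every axis-parallel rectangle in $W$. Since $W$ is open and connected, it is constant on $W$. At a point of $W$ on a coordinate axis, one side is true because $\bnu$ is summable. So both sides are true throughout $W$, which proves (i).

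For (ii), choose $(\theta_1^*,\theta_2)\in V$ and $\delta\in(0,\theta_1^*)$ such that $(t,\theta_2)\in V$ for $|t-\theta_1^*|<\delta$. When $t<\theta_1^*$ these points lie in $W$, so $\hat\bb^2(\theta_2)<\infty$. By \eqref{eq:hitting} and \eqref{eq:w}, $\hat U(t)$ and $\hat\bw(t)$ converge absolutely for $|t-\theta_1^*|<\delta$. By Lemma \ref{le:star}, $\lambda(\theta_1^*-\delta/2)<1=\lambda(\theta_1^*)$. Now apply Lemma \ref{le:renewal} to \eqref{eq:axis}.
\end{proof}

\subsection{The stationary probabilities along a ray}

\begin{proposition} \label{pr:expansion}
Let $\bx\in\mathbb{Z}_+^2$, $0<r\le\xi_{\bc}$ and $r<\theta_{\bc}^{max}$. Then there are a vector $\bg$, possibly zero, and $\varepsilon>0$ such that
\begin{equation}
\bnu_{\bx+k\bc}=\bg e^{-rk}+O(e^{-(r+\varepsilon)k})\quad\text{as }k\to\infty.
\label{eq:expansion}
\end{equation}
\end{proposition}

\begin{proof}
The line $\langle\bc,\btheta\rangle=r$ meets $\Gamma$. It cuts $\bar\Gamma$ in a chord whose endpoints $\btheta^L$ and $\btheta^R$ lie on $\{\chi=1\}$ and satisfy $\theta^L_1<\theta^R_1$ and $\theta^R_2<\theta^L_2$. For each $i$, the convex set $\bar\Gamma\cap\{\theta_i\le\theta_i^*\}$ contains $\bzero$ and a point with $\langle\bc,\btheta\rangle\ge r$, so it meets the chord. Hence $\theta^L_1\le\theta_1^*$ and $\theta^R_2\le\theta_2^*$. By the second inequality, the open segment from $\btheta^R$ to any point of $V$ lies in $V$, so $\theta^R_1\le\theta_1^\dagger$. Writing $t=\theta^L_1$, we have shown that
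\begin{equation}
t\le\theta_1^*\quad\text{and}\quad t<\theta_1^\dagger.
\label{eq:chord}
\end{equation}

Fix a point $\btheta^0\in\Gamma$ on the chord. Raise it slightly, and then move it along a straight line towards $\btheta^L$. This produces points $\btheta\in\Gamma$, arbitrarily close to $\btheta^L$, with $\theta_1>t$ and $\langle\bc,\btheta\rangle>r$. By \eqref{eq:chord} and Proposition \ref{pr:axis}, we can fix such a $\btheta$ for which
\begin{equation}
\bb^1_n=\bg_1e^{-tn}+O(e^{-\theta_1n}),
\label{eq:two_sided}
\end{equation}
where $\bg_1$ is zero if $t<\theta_1^*$. The key observation is that \eqref{eq:two_sided} holds uniformly over \textit{all} $n\in\mathbb{Z}$. Indeed, for $n<0$ the left side vanishes and $e^{-tn}\le e^{-\theta_1n}$. We may therefore insert it in the first sum of \eqref{eq:plane} and sum over the whole line. By \eqref{eq:D}, uniformly in $\bx$,
\begin{equation}
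\sum_n\bb^1_nD^{\{1\}}_{\bx-(n,0)}=e^{-tx_1}\bff_{x_2}+O(e^{-\langle\bx,\btheta\rangle}),
\qquad\text{where }\ \bff_m=\sum_{l\in\mathbb{Z}}e^{tl}\bg_1D^{\{1\}}_{(l,m)}.
\label{eq:first_term}
\end{equation}

If $t<\theta_1^*$, then $\bff$ vanishes. Otherwise $0<t<\theta^0_1$, and the point $(t,s)=(t/\theta^0_1)\,\btheta^0$ lies in $\Gamma$ and below the chord. Thus $s<\theta^L_2$, and the series defining $\bff_m$ converges absolutely by \eqref{eq:D}. The definition of $D^{\{1\}}$ gives $\bff=\sum_{q\ge0}\bw'*K^{*q}$, where
\[
K_m=\sum_le^{tl}A^{\{1,2\}}_{(l,m)},\qquad
\bw'_m=\sum_le^{tl}\bg_1\bigl(A^{\{1\}}_{(l,m)}-A^{\{1,2\}}_{(l,m)}\bigr).
\]
Both sequences have finite support, and $K$ is irreducible because $P^{\{1,2\}}$ is. Moreover, $\spr\hat K(\cdot)=\chi(t,\cdot)$ is less than one at $s$ and equal to one at $\theta^L_2$. Lemma \ref{le:renewal} yields
\[
\bff_m=\bg_2e^{-\theta^L_2m}+O(e^{-(\theta^L_2+\varepsilon)m})\quad\text{as }m\to\infty.
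\]

Now replace $\bx$ by $\bx+k\bc$ in \eqref{eq:first_term}. Since $c_1t+c_2\theta^L_2=r<\langle\bc,\btheta\rangle$ and $c_2\ge1$, the first term of \eqref{eq:plane} has the form \eqref{eq:expansion}. By symmetry, so does the second, with $\btheta^R$ in place of $\btheta^L$. The third is $O(e^{-k\langle\bc,\btheta\rangle})$ by \eqref{eq:D}.
\end{proof}

We can now prove Ozawa's theorem, together with an error term.

\begin{theorem} \label{th:main}
Suppose Assumptions \ref{as:irreducible} and \ref{as:stable} hold. For every $\bc\in\mathbb{N}^2$, $\bx\in\mathbb{Z}_+^2$ and $j\in S_0$,
\[
\lim_{k\to\infty}\frac1k\log\nu_{(\bx+k\bc,j)}=-\xi_{\bc}=-\min\{\theta_{\bc,1}^\dagger,\theta_{\bc,2}^\dagger\}.
\]
If $\xi_{\bc}<\theta_{\bc}^{max}$, then there are a vector $\bg=\bg(\bc,\bx)$ with positive entries and $\varepsilon>0$ such that
\[
\bnu_{\bx+k\bc}=\bg e^{-\xi_{\bc}k}+O(e^{-(\xi_{\bc}+\varepsilon)k})\quad\text{as }k\to\infty.
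\]
\end{theorem}

\begin{proof}
Proposition \ref{pr:expansion} gives $\bnu_{\bx+k\bc}=O(e^{-rk})$ for every $r\in(0,\xi_{\bc})$. Together with Proposition \ref{pr:lower}, this proves the first assertion. If $\xi_{\bc}<\theta_{\bc}^{max}$, take $r=\xi_{\bc}$ in \eqref{eq:expansion}. The vector $\bg$ is a limit of nonnegative vectors, and a zero entry would contradict Proposition \ref{pr:lower}.
\end{proof}

\section{Concluding remark} \label{sec:conclusion}

Three observations account for the brevity of the proof. First, the equivalence \eqref{eq:transfer} and the connectedness of $W$ give all the exponential moments needed on the axes, without an iteration or a classification of the model into types. Second, \eqref{eq:two_sided} is valid on the whole line. This makes the passage from an axis to the interior a one-dimensional problem, which is solved in the same way for every $\bc$. Third, an exponential error term lets a logarithmic lower bound establish the positivity of $\bg$, including when both axes contribute to the leading term.

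We have used neither aperiodicity nor the irreducibility of the processes killed outside a quadrant, so Assumptions 2.2 and 3.1 of \cite{Ozawa22} can be dropped from the theorem. When $\xi_{\bc}=\theta_{\bc}^{max}$, Theorem \ref{th:main}, like the original, gives only the decay rate. The finer asymptotics in that case are the subject of \cite{Ozawa23}.

\appendix

\section{Proof of Proposition \ref{pr:drift}} \label{sec:drift}

We consider $\{\bY^{\{1\}}_n\}$ and omit its superscript.

We first check that $a^{\{1\}}<0$. This is assumed when $a_2<0$, so let $a_2\ge0$, in which case $a_1<0$. Solving the Poisson equation for the finite phase process of $P^{\{1,2\}}$ gives a function $\bh:S_0\to\mathbb{R}^2$ with the following property. The bounded increments of $\bM_n=\bX_n+\bh(J_n)-n\ba$ have conditional mean zero, except at steps taken from the line $x_2=0$. If $T$ had finite mean when starting from height $N\ge1$, optional stopping would give
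\[
N+h_2(J_0)=\mathbb{E}\,h_2(J_T)-a_2\,\mathbb{E}\,T\le\max_jh_2(j),
\]
which is false for large $N$. So the irreducible chain $\{(X_{2,n},J_n)\}$ is not positive recurrent, and almost surely it visits $\{0\}\times S_0$ only $o(n)$ times up to time $n$. By the strong law for martingales, $\bM_n/n\to\bzero$. Hence $a^{\{1\}}=a_1<0$.

Fix a positive $t_0\in\Pi_1$. By dominated convergence, $\hat U$ is continuous on $[0,t_0]$. If the irreducible substochastic matrix $\hat U(0)$ is not stochastic, then $\spr\hat U(0)<1$, and the proposition follows by continuity.

Otherwise, start from $(0,0,j)$. The successive return times $T_m$ to the line $x_2=0$ are finite, and we put $Z_m=X_{1,T_m}$. Since $Z_m/T_m\to a^{\{1\}}<0$ and $T_m\ge m$, we have $\limsup_mZ_m/m\le a^{\{1\}}$ almost surely. Because $\hat U(t_0)$ is finite, the positive parts of the increments of $Z_m$ are bounded in $L^2$, and hence so are the variables $(Z_m/m)^+$. Fatou's lemma therefore applies and gives an $m$ such that $\mathbb{E}_{(0,0,j)}Z_m\in[-\infty,0)$ for every $j$. By monotone convergence,
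\[
\frac{[\hat U(t)^m\bone]_j-1}{t}=\mathbb{E}_{(0,0,j)}\Bigl(\frac{e^{tZ_m}-1}{t}\Bigr)\ \downarrow\ \mathbb{E}_{(0,0,j)}Z_m<0\quad\text{as }t\downarrow0.
\]
For small $t>0$, all row sums of $\hat U(t)^m$ are thus less than one, and so $\lambda(t)<1$. \qed

\end{document}
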